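\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\cal L}}
\newcommand{\ev}{{\rm ev}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Conley conjecture\\ for convex Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G.~Lu's theorem on the existence of infinitely many
integer periodic solutions of a time-periodic Lagrangian system on a closed
manifold, for $C^2$ Lagrangians that are strongly convex and of quadratic growth
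in the velocities. It uses the first deformation lemma and one explicit family
of loops, and needs no Morse index, splitting lemma or local homology.
Lu's homological hypothesis turns out to be unnecessary: for every free homotopy
class $\alpha$, either some $\alpha^l$ contains infinitely many $l$-periodic
solutions, or $\alpha^k$ contains a solution of minimal period $k$ for every
large prime $k$. The same construction gives his theorems on reversible and on
autonomous systems.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Conley conjecture predicts infinitely many periodic points for every
Hamiltonian diffeomorphism of a suitable symplectic manifold; see
\cite{FrHa,Hi,Gi} for closed manifolds. Its counterpart for convex systems on a
cotangent bundle is due to Long \cite{Lo} for classical Lagrangians on tori, and
to Lu \cite{Lu1,Lu2} in general. The purpose of this paper is to prove Lu's
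results by an elementary argument. We quote them with the numbering of the arXiv
version of \cite{Lu1}.

Throughout, $M$ is a closed connected $C^3$ manifold of dimension $n\ge1$ and
$L:\R\times TM\to\R$ is of class $C^2$. We assume that, in finitely many
relatively compact charts covering $M$ and for some $c_1,c_2>0$,
\begin{description}
\item[(L1)] $L(t+1,q,v)=L(t,q,v)$;
\item[(L2)] $L_{vv}\ge c_1I$;
\item[(L3)] $|L_{vv}|\le c_2$, \ $|L_{qv}|\le c_2(1+|v|)$, \
$|L_{qq}|\le c_2(1+|v|^2)$.
\end{description}
A {\bf solution} is a $C^2$ map $\gamma:\R\to M$ satisfying
\begin{equation}\label{e:EL}
\frac{d}{dt}L_v(t,\gamma,\dot\gamma)=L_q(t,\gamma,\dot\gamma).
\end{equation}
Solutions are counted as maps on $\R$, so iteration never produces a new one.
A $1$-periodic map $\gamma$, regarded as a loop $\R/k\Z\to M$, is written
$\gamma^k$. If $\gamma$ represents the free homotopy class $\alpha$, the class
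of $\gamma^k$ is written $\alpha^k$. As in \cite{Lu1}, the {\bf minimal period}
of a solution is its least period in $\N=\{1,2,\dots\}$.

\begin{theorem}\label{th:main}
Let $L$ satisfy (L1)--(L3), and let $\alpha$ be any free homotopy class of loops
in $M$. Then either for some $l\in\N$ there are infinitely many $l$-periodic
solutions representing $\alpha^l$, or for every sufficiently large prime $k$
there is a solution of minimal period $k$ representing $\alpha^k$.
\end{theorem}

This contains \cite[Theorem 1.1]{Lu1}. Part (i) of that theorem assumes that, for
some $r\ge n$, the loop space components of all the classes $\alpha^k$ have
nonzero homology in degree $r$, and its second alternative gives an unspecified
infinite set of minimal periods. Part (ii) does not prescribe the class, and
follows by taking $\alpha$ trivial. That choice also gives:

\begin{corollary}\label{cor:contr}
Under (L1)--(L3) there are infinitely many contractible solutions of integer
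period.
\end{corollary}

\begin{remark}{\rm
The proofs in \cite{Lo,Lu1} combine iteration inequalities for the Maslov-type
index, the Gromoll--Meyer theory of degenerate critical points, the behaviour of
critical modules under iteration, and a homological vanishing theorem modelled
on \cite{BK}. The action functional is in general not $C^2$ \cite{AbSc}, so Lu
\cite{Lu2} also needed a new splitting lemma. Mazzucchelli \cite{Ma} extended
Corollary~\ref{cor:contr} to smooth Tonelli Lagrangians with global flow, following the
same scheme with finite dimensional approximations. Hein \cite{He} used Floer
homology to treat Hamiltonians that are quadratic at infinity and need not be convex.
We do not consider these other classes here.}
\end{remark}

A map $\gamma$ is {\bf reversible} if $\gamma(-t)=\gamma(t)$ for all $t$.
Reversible loops are contractible. Consider the symmetry
\begin{description}
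\item[(L4)] $L(-t,q,-v)=L(t,q,v)$.
\end{description}
The next result contains \cite[Theorem 1.4]{Lu1}; see \cite{ZZ} for the Tonelli
case of that theorem.

\begin{theorem}\label{th:rev}
Let $L$ satisfy (L1)--(L4). Then either for some $l\in\N$ there are infinitely
many reversible $l$-periodic solutions, or for every sufficiently large prime
$k$ there is a reversible solution of minimal period $k$.
\end{theorem}

If $L$ is independent of $t$, solutions come in {\bf orbits}
$\{\gamma(\cdot+s)\,|\,s\in\R\}$, and any $\tau>0$ can serve as the unit of time.
Minimal periods are then taken in $\tau\N$. Call a free homotopy class
{\bf exceptional} if its representatives have infinite order in $\pi_1(M)$ and
its component of the free loop space is weakly homotopy equivalent to a circle.

\begin{theorem}\label{th:aut}
Let $L\in C^2(TM,\R)$ satisfy (L2)--(L3), let $\tau>0$, and let $\alpha$ be a
class that is not exceptional. Then either for some $l\in\N$ there are infinitely
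many orbits of $l\tau$-periodic solutions representing $\alpha^l$, or for every
sufficiently large prime $k$ there is a solution of minimal period $k\tau$
representing $\alpha^k$.
\end{theorem}

This contains \cite[Theorem 1.6]{Lu1}. The hypothesis of part (i) there gives the
component of $\alpha$ nonzero homology in a degree $r\ge2$, so $\alpha$ is not
exceptional. Part (ii) follows because the trivial class is never exceptional.
We thus also cover contractible solutions for $n=1$, a case left open after
\cite[Corollary 1.7]{Lu1}, and we do not need $M$ to be $C^5$ or $L$ to be $C^4$.
Geodesic flows of negative curvature show that the hypothesis on $\alpha$ cannot
be dropped.

Finally, let $H:\R\times T^*M\to\R$ be $C^2$ and $1$-periodic in $t$, with
\begin{equation}\label{e:H}
c_1I\le H_{pp}\le c_2I,\qquad |H_{qp}|\le c_2(1+|p|),\qquad
|H_{qq}|\le c_2(1+|p|^2).
\end{equation}
The Legendre transform gives \cite[Theorems 1.10 and 1.12]{Lu1}:

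\begin{corollary}\label{cor:ham}
The Hamiltonian system of $H$ has infinitely many contractible solutions of
integer period. If $H(-t,q,-p)=H(t,q,p)$, infinitely many of them have reversible
projection to $M$ and start on the zero section. If $H$ is independent of $t$,
then for each $\tau>0$ there are infinitely many orbits of contractible solutions
with period in $\tau\N$.
\end{corollary}

The idea of the proof is to look only just above the minimum of the action.
If all solutions of period $k$ were iterates of finitely many $1$-periodic ones,
the lowest critical value in period $k$ would be followed by a gap of length
proportional to $k$. Everything below the top of the gap could then be deformed
into the finite set of minimizers. But formula (\ref{e:U}) gives a
non-contractible sphere of loops on which the action exceeds the minimum by at
most a constant independent of $k$.

That formula is a version of Bangert's device of deforming an iterated loop one
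piece at a time \cite{Ba,BK}, which enters \cite{Lo,Lu1,Ma} at the last step. We
apply it at a global minimizer, and detect the resulting sphere by evaluation at
$t=0$. This is what makes the local theory unnecessary. The comparison of
minimax levels over homotopy groups with the minimum along prime iterates, and the
use of (\ref{e:exact}), follow the work of Bangert and Hingston \cite{BH} on
closed geodesics. For scalar equations of pendulum type, subharmonics of large
prime order were found variationally in \cite{FW,STT}.

Section 2 recalls the variational setting, and Section 3 constructs the spheres.
Theorem~\ref{th:main} is proved in Section 4. Sections 5 and 6 treat reversible
and autonomous systems, and the Appendix deduces Corollary~\ref{cor:ham}.

\section{The action functional near its minimum}

Fix a compatible smooth structure and a Riemannian metric on $M$. Conditions
(L2)--(L3) are preserved by $C^3$ changes of charts, up to the constants. Put
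$$
E_k=W^{1,2}(\R/k\Z,M),\qquad \A_k(x)=\int_0^kL(t,x,\dot x)\,dt,\qquad
\ev(x)=x(0).
$$
Then $\A_k(x^k)=k\A_1(x)$ for $x\in E_1$. We use two standard facts.

\begin{description}
\item[(A)] $E_k$ is a complete Hilbert--Riemannian manifold, and its inclusion in
the space of continuous loops is a homotopy equivalence; likewise for based
loops. The functional $\A_k$ is $C^1$, is bounded below and satisfies the
Palais--Smale condition. Its critical points are the $k$-periodic solutions. The
action on the complete manifold $W^{1,2}([0,T],M)$ has the same three properties,
and its critical points are the solutions on $[0,T]$ with $L_v=0$ at both ends.
See \cite{Be,AbF} and \cite[\S3]{AbSc}.

\item[(B)] Let $f$ be a $C^1$ function on a complete Hilbert--Riemannian
manifold, bounded below and satisfying the Palais--Smale condition. By Ekeland's
principle \cite{Ek}, every minimizing sequence has a convergent subsequence. If
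$[a,b]$ contains no critical value, then $\{f\le a\}$ is a strong deformation
retract of $\{f\le b\}$ \cite[Chapter I, \S3]{Ch}.
\end{description}

Let $X$ be a connected component of $E_k$. Write $m=\min_X\A_k$ and
$X^b=\{x\in X\,|\,\A_k(x)\le b\}$, so that $X^m$ is the set of minimizers. For
$C>0$, we say that $X$ has a {\bf $C$-gap} if $\A_k|_X$ has no critical value in
$(m,m+C]$.

\begin{lemma}\label{lem:retr}
Suppose that $X$ has a $C$-gap and that $X^m$ is finite or, more generally, a
finite disjoint union of points and circles. Then there is a retraction
$X^{m+C}\to X^m$ which is homotopic in $X$, relative to $X^m$, to the inclusion.
\end{lemma}

\begin{proof}
Since $X^m$ is an absolute neighbourhood retract, there is a retraction
$\rho:V\to X^m$ of an open neighbourhood $V$. Shrink $V$ so that, for $x\in V$,
the distance from $x(t)$ to $\rho(x)(t)$ is always less than the injectivity
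radius of $M$. The shortest geodesics between these points give a homotopy,
relative to $X^m$, from the inclusion $V\to X$ to $\rho$. By (B) we have
$X^{m+\varepsilon}\subset V$ for some $\varepsilon\in(0,C)$, and
$X^{m+\varepsilon}$ is a strong deformation retract of $X^{m+C}$. Compose the two
retractions.
\end{proof}

\section{Spheres of loops under iteration}

Let $\gamma$ be a $1$-periodic $C^1$ loop, and write $S^j=\R^j\cup\{\infty\}$ for
$j\ge1$. A {\bf family at $\gamma$} is a continuous map $F:\R^j\times\R\to M$
which is $1$-periodic in the second variable, is $C^1$ on
$\R^j\times[-\frac12,\frac12]$, and satisfies $F(y,\cdot)=\gamma$ for $|y|\ge1$.
Its {\bf trace} is the map $F(\cdot,0):S^j\to M$. With $e=(1,0,\dots,0)\in\R^j$,
define for $k\in\N$
\begin{equation}\label{e:U}
U_k(y)(t)=F(y-|t|e,\,t),\qquad y\in\R^j,\quad |t|\le k/2 .
\end{equation}
Thus the point at time $t$ runs through the given family with a delay $|t|$.

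\begin{lemma}\label{lem:U}
Formula (\ref{e:U}) defines a continuous map
$U_k:(S^j,\infty)\to(E_k,\gamma^k)$, and $\ev\circ U_k$ is the trace of $F$.
There is $C>0$, depending only on $L$ and on a bound for the first derivatives of
$F$, such that
$$
\A_k(U_k(y))\le k\A_1(\gamma)+C\qquad\mbox{for all $k\in\N$ and $y\in S^j$.}
$$
\end{lemma}

\begin{proof}
The values at $t=\pm k/2$ agree because $F$ is $1$-periodic. For $t$ between two
consecutive points of $\frac12\Z$ the right side of (\ref{e:U}) is $C^1$ in
$(y,t)$, so $U_k$ is continuous into $E_k$. Also $U_k(y)=\gamma^k$ for
$|y|\ge1+k/2$, and $U_k(y)(0)=F(y,0)$.

The speeds of $U_k(y)$ and of $\gamma$ are at most
$B=\sup(|\partial_{y_1}F|+|\partial_tF|)$. The two curves coincide outside the set
$\{t:\,|y_1-|t||\le1\}$, which has measure at most $4$. Hence their actions differ
by at most $8\max\{|L(t,q,v)|:\,|v|\le B\}$.
\end{proof}

Fix a smooth function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,-1]$ and $1$ on
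$[1,\infty)$.

\begin{lemma}\label{lem:F}
There is a family at $\gamma$ whose trace is not null-homotopic.
\end{lemma}

\begin{proof}
If $\gamma$ is not contractible, take $j=1$ and $F(y,t)=\gamma(t+\chi(y))$. The
trace runs once along $\gamma$.

Otherwise let $h:[0,1]\times\R/\Z\to M$ be a $C^1$ homotopy from a constant loop
$q$ to $\gamma$. Since $H_n(M;\Z_2)\ne0$, the Hurewicz theorem gives $j\ge1$ with
$\pi_j(M)\ne0$. Choose a smooth map $f:S^j\to M$, not null-homotopic, with
$f(y)=q$ for $|y|\ge1/3$. Choose a smooth $\kappa:[0,\infty)\to[0,1]$ which is $0$
on $[0,1/2]$ and $1$ on $[1,\infty)$. Set
$$
F(y,t)=f(y)\quad\mbox{for }|y|\le1/2,\qquad
F(y,t)=h(\kappa(|y|),t)\quad\mbox{for }|y|\ge1/3 .
$$
Both formulas give $q$ on the overlap. Replacing $\kappa$ by $\lambda\kappa$,
$0\le\lambda\le1$, shows that the trace is homotopic to $f$.
\end{proof}

\begin{proposition}\label{prop:nogap}
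For every $1$-periodic solution $\gamma$ there is $C(\gamma)>0$ with the following
property for all $k\in\N$. If $\gamma^k$ minimizes $\A_k$ on its component $X$, and
$X$ contains only finitely many minimizers, then $X$ has no $C(\gamma)$-gap.
\end{proposition}

\begin{proof}
Take $F$ from Lemma~\ref{lem:F} and $C(\gamma)=C$ from Lemma~\ref{lem:U}, so that
$U_k$ maps $S^j$ into $X^{m+C}$. If $X$ had a $C$-gap, Lemma~\ref{lem:retr} would
make $U_k$ homotopic to a map into a finite set, that is, to a constant. Then the
trace $\ev\circ U_k$ would be null-homotopic.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $X_k$ be the component of $E_k$ representing $\alpha^k$, and let
$m_k=\min_{X_k}\A_k$. Iteration gives $m_k\le km_1$. Assume that the first
alternative fails, so that every $X_l$ contains only finitely many critical
points. Call a prime $k$ {\bf barren} if all critical points in $X_k$ are
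$1$-periodic. If a prime $k$ is not barren, $X_k$ contains a solution of minimal
period $k$. So we must show that the barren primes are bounded.

Roots in $\pi_1(M)$ need not be unique, so $x^k\in X_k$ does not force $x\in X_1$.
We therefore consider the set $S$ of all $1$-periodic solutions $x$ such that
$$
\A_1(x)\le m_1+1\qquad\mbox{and}\qquad x^l\in X_l\ \mbox{ for some }l\in\N .
$$

\begin{lemma}\label{lem:gap}
The set $S$ is finite. There is $\delta>0$ such that, for each barren prime $k$,
the component $X_k$ has a $k\delta$-gap and all its minimizers are iterates of
elements of $S$.
\end{lemma}

\begin{proof}
By the Palais--Smale condition the $1$-periodic solutions with $\A_1\le m_1+1$
form a compact set. So $S$ meets only finitely many components of $E_1$. Each of
them is mapped injectively into some $X_l$ by $x\mapsto x^l$, and hence contains
only finitely many solutions. Thus $S$ is finite.

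Choose $\delta\in(0,1)$ smaller than the distance between any two distinct numbers
in $\A_1(S)$. Let $k$ be barren. A critical point in $X_k$ with action at most
$m_k+k\delta\le k(m_1+1)$ has the form $x^k$ with $x\in S$. So the critical values
in $[m_k,m_k+k\delta]$ belong to $k\A_1(S)$, and $m_k$ is the only one.
\end{proof}

Let $k$ be barren, and let $\gamma^k$, with $\gamma\in S$, be a minimizer in $X_k$.
By Lemma~\ref{lem:gap}, $X_k$ has a $k\delta$-gap. By
Proposition~\ref{prop:nogap}, it has no $C(\gamma)$-gap. Hence
$$
k<\delta^{-1}\max_{x\in S}C(x),
$$
and Theorem~\ref{th:main} is proved. \hfill$\Box$

\section{Proof of Theorem~\ref{th:rev}}

Now let $X_k$ be the space of reversible loops in $E_k$. Restriction identifies it
with the connected manifold $W^{1,2}([0,k/2],M)$, and by (L4) it identifies $\A_k$
with twice the action there. For $t_0\in\{0,k/2\}$ the function
$v\mapsto L(t_0,q,v)$ is even and strictly convex. So the boundary condition in (A)
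says that the velocity vanishes at both ends. By (L1) and (L4), the critical
points of $\A_k|_{X_k}$ are therefore exactly the reversible $k$-periodic
solutions.

Lemma~\ref{lem:retr} holds for $X=X_k$ with the same proof. For reversible $\gamma$
use, in the proof of Lemma~\ref{lem:F}, the homotopy
$h(\lambda,t)=\gamma(\lambda t)$, $|t|\le1/2$. The resulting family is even in $t$,
so $U_k$ takes values in $X_k$. Hence Proposition~\ref{prop:nogap} holds for
reversible $\gamma$ and $X=X_k$. The argument of Section 4 now applies word for
word, except that $S$ is finite simply because $S\subset X_1$. \hfill$\Box$

\section{Proof of Theorem~\ref{th:aut}}

Replacing $L(q,v)$ by $L(q,v/\tau)$, we assume $\tau=1$. An orbit in $E_k$ is a
point or a circle, and distinct orbits are disjoint. So Lemma~\ref{lem:retr}
applies when the minimizers form finitely many orbits. We first find the
substitute for Proposition~\ref{prop:nogap}.

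\medskip\noindent{\bf 6.1. Gaps above a minimizing orbit.}\quad
Let $\gamma$ be a $1$-periodic solution, $\pi_j=\pi_j(M,\gamma(0))$, and
$g=[\gamma]\in\pi_1$. For $j\ge1$, an element of $\pi_{j+1}$ can be viewed as a
$j$-sphere of loops based at $\gamma(0)$. Appending $\gamma^k$ to these loops
defines a homomorphism $\iota_k:\pi_{j+1}\to\pi_j(E_k,\gamma^k)$. The connecting
map of the evaluation fibration is, up to sign, the Whitehead product with $g^k$
\cite{Wh} (see also \cite{BH}). That is, the sequence
\begin{equation}\label{e:exact}
\pi_{j+1}(E_k,\gamma^k)\xrightarrow{\ev_*}\pi_{j+1}\xrightarrow{1-g^k}\pi_{j+1}
\xrightarrow{\iota_k}\pi_j(E_k,\gamma^k)\xrightarrow{\ev_*}\pi_j
\end{equation}
is exact.

\begin{proposition}\label{prop:aut}
If the class of $\gamma$ is not exceptional, there is $C(\gamma)>0$ with the
following property for all $k\in\N$. If $\gamma^k$ minimizes $\A_k$ on its
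component $X$, and the minimizers in $X$ form finitely many orbits, then $X$ has
no $C(\gamma)$-gap.
\end{proposition}

\begin{proof}
Put $a=\A_1(\gamma)$, and let $O_k\subset E_k$ be the orbit of $\gamma^k$.
Iteration is a homeomorphism $O_1\to O_k$ commuting with $\ev$. Suppose that no
constant works. Then by Lemma~\ref{lem:retr}, for every $C>0$ there is $k$ such
that
\begin{description}
\item[(a)] every element of $\pi_j(E_k,\gamma^k)$ represented in
$\{\A_k\le ka+C\}$ comes from $\pi_j(O_k)$;
\item[(b)] a loop in $O_k$ which is contractible in $\{\A_k\le ka+C\}$ is
contractible in $O_k$.
\end{description}
In each step below we first find a bound $C$ independent of $k$, and then choose
such a $k$.

\smallskip\noindent{\it Step 1. $\ev_*\pi_j(E_1,\gamma)=\ev_*\pi_j(O_1)$ for all
$j\ge1$.}\quad
By smooth approximation, any element of $\pi_j(E_1,\gamma)$ is represented by a
family at $\gamma$. Its trace is $\ev\circ U_k$, and (a) applies to $U_k$ by
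Lemma~\ref{lem:U}. This proves the claim. Since $\pi_2(O_1)=0$, it follows from
(\ref{e:exact}) that $g$ fixes no nonzero element of $\pi_2$.

\smallskip\noindent{\it Step 2. $\ev_*$ is injective on $\pi_1(O_1)$.}\quad
Suppose that $\ev_*$ kills a nontrivial element $w$ of $\pi_1(O_1)\cong\Z$. Then
$\ev_*\pi_1(O_1)$ is finite and contains $g$, so $g^d=1$ for some $d\in\N$. By
(\ref{e:exact}), the image of $w$ in $\pi_1(E_1,\gamma)$ is $\iota_1(\xi)$ for some
$\xi\in\pi_2$. The element $(1+g+\dots+g^{d-1})\xi$ is fixed by $g$, hence zero. As
$\iota_1\circ g=\iota_1$, we conclude that $w^d$ is trivial in $\pi_1(E_1,\gamma)$.

So there is a real period $\theta\ne0$ of $\gamma$ such that
$F(y,t)=\gamma(t+\theta\chi(y))$ is joined to the constant family by a $C^1$
homotopy of families at $\gamma$. Applying Lemma~\ref{lem:U} along this homotopy,
we see that the loop $U_k$ built from $F$ is contractible in $\{\A_k\le ka+C\}$,
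with $C$ independent of $k$. Now consider the closed curves $\gamma\circ\varphi$,
where
$$
\varphi(t)=t+(1-\lambda)\,\theta\chi(y-|t|)+\lambda\,\theta\chi(y),
\qquad |t|\le k/2,\quad 0\le\lambda\le1 .
$$
They form a homotopy from $U_k$ to the loop
$y\mapsto\gamma^k(\cdot+\theta\chi(y))$, which is not contractible in $O_k$. Since
$\varphi(k/2)-\varphi(-k/2)=k$,
$$
\A_k(\gamma\circ\varphi)-ka=\int_{-k/2}^{k/2}
\Bigl[L\bigl(\gamma(\varphi),\dot\varphi\,\dot\gamma(\varphi)\bigr)
-\dot\varphi\,L\bigl(\gamma(\varphi),\dot\gamma(\varphi)\bigr)\Bigr]dt .
$$
The integrand is bounded independently of $k,y,\lambda$. It vanishes where
$\dot\varphi=1$, hence outside a set of measure at most $4$. After enlarging $C$,
this contradicts (b).

\smallskip\noindent{\it Step 3. $\ev_*$ is injective on $\pi_j(E_1,\gamma)$ for all
$j\ge1$.}\quad
Let $\xi\in\pi_{j+1}$. Appending $\gamma$ to a representative of $\xi$ gives, up to
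homotopy, a sphere $u:(S^j,\infty)\to(E_1,\gamma)$ of loops based at $\gamma(0)$.
Follow $u(y)$ on $[0,1]$ and $\gamma$ on $[1,k]$. This gives a sphere which
represents $\iota_k(\xi)$ and has action at most $(k-1)a+\max(\A_1\circ u)$. By
(a), $\iota_k(\xi)$ comes from $\pi_j(O_k)$. It is killed by $\ev_*$, so it is
trivial: use Step 2 if $j=1$, and $\pi_j(O_k)=0$ if $j\ge2$. Hence
$$
\xi\in(1-g^k)\pi_{j+1}\subset(1-g)\pi_{j+1}=\ker\iota_1 .
$$
Thus $\iota_1$ is trivial, and the claim follows from (\ref{e:exact}).

\smallskip
By the three steps, the inclusion of $O_1$ in its component of $E_1$ is a weak
homotopy equivalence. By Lemma~\ref{lem:F} this component has a nonzero homotopy
group, so $O_1$ is a circle. By Step 2, $g$ has infinite order. So the class of
$\gamma$ is exceptional, a contradiction.
\end{proof}

\noindent{\bf 6.2. Completion of the proof.}\quad
The set $S$ of Section 4 may meet classes other than $\alpha$, and these could be
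exceptional. The next lemma takes care of them.

\begin{lemma}\label{lem:root}
Let $x,z$ be $1$-periodic $C^1$ loops such that $x^l$ and $z^l$ are freely
homotopic for some $l$. Let $U_k:S^1\to E_k$ be built from the family
$x(t+\chi(y))$. There is $C>0$ such that every $U_k$ is freely homotopic to a loop
in $\{\A_k\le k\A_1(z)+C\}$.
\end{lemma}

\begin{proof}
Let $G:[0,1]\times\R\to M$ be a $C^1$ homotopy from $x$ to $z$ through $l$-periodic
maps. Let $\phi:\R\to[0,1]$ be smooth, $0$ on $[-2,2]$ and $1$ outside $[-3,3]$. For
$0\le\lambda\le1$ and $|t|\le k/2$ put
$$
V_\lambda(y)(t)=\begin{cases}
U_k(y)(t)&\mbox{if }|y-|t||\le2,\\
G\bigl(\lambda\,\phi(y-|t|)\,\phi(k/2-|t|),\,t\bigr)&\mbox{if }|y-|t||\ge1.
\end{cases}
$$
Both formulas give $x(t)$ on the overlap. The curve $V_\lambda(y)$ agrees with
$U_k(y)$ near $t=\pm k/2$, so it is closed, and it does not depend on $y$ for large
$|y|$. Thus $V_\lambda:S^1\to E_k$ is a homotopy with $V_0=U_k$. The curve $V_1(y)$
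agrees with $z$ outside a set of measure at most $18$, and its speed is bounded
independently of $k$ and $y$. The estimate follows as in Lemma~\ref{lem:U}.
\end{proof}

We return to the notation of Section 4, and assume that the critical points in each
$X_l$ form finitely many orbits. Lemma~\ref{lem:gap} holds with the same proof,
except that $S$ is now a finite union of orbits. Choose a $C^1$ loop $x\in X_1$ and
an element $z\in S$ of least action. Let $C$ exceed the constant of
Lemma~\ref{lem:root} for $x,z$, and also the constants of
Proposition~\ref{prop:aut} for the orbits in $S$ of non-exceptional class (one
constant serves a whole orbit).

Suppose that $k$ is a barren prime with $k\delta\ge C$. Then $X_k$ has a $C$-gap,
and $m_k\ge k\A_1(z)$. By Lemmas~\ref{lem:root} and~\ref{lem:retr}, $U_k$ is freely
homotopic to a loop $W$ in the orbit of a minimizer $\gamma^k$ with $\gamma\in S$. By
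Proposition~\ref{prop:aut} the class of $\gamma$ is exceptional. Let $1/d$, with
$d\in\N$, be the least positive real period of $\gamma$, and let $h\in\pi_1(M)$ be the
class of $\gamma|_{[0,1/d]}$. Then $h$ has infinite order.

A loop in $E_k$ is a map from a torus to $M$. Its free homotopy class therefore
determines a pair of elements of $\pi_1(M)$, up to simultaneous conjugation. The
pair of $U_k$ is $([x],[x]^k)$, and that of $W$ is $(h^i,h^{dk})$ for some $i\in\Z$.
Hence $h^{ik}=h^{dk}$, so $i=d$, and $[x]$ is conjugate to $h^d=[\gamma]$. Thus
$\alpha$ is the class of $\gamma$ and is exceptional, contrary to the hypothesis.
All barren primes are therefore less than $C/\delta$, which proves
Theorem~\ref{th:aut}. \hfill$\Box$

\section{Appendix}

\noindent{\bf Proof of Corollary~\ref{cor:ham}.}\quad
By (\ref{e:H}), $p\mapsto v=H_p(t,q,p)$ is a fibrewise $C^1$ diffeomorphism. Put
$L=\langle p,v\rangle-H$. Then $L_v=p$, $L_q=-H_q$ and $L_t=-H_t$, so $L$ is $C^2$,
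and
$$
L_{vv}=H_{pp}^{-1},\qquad L_{vq}=-H_{pp}^{-1}H_{pq},\qquad
L_{qq}=H_{qp}H_{pp}^{-1}H_{pq}-H_{qq}.
$$
Since $c_1|p|\le|v-H_p(t,q,0)|$, these formulas give (L1)--(L3) with new constants.
The map $\gamma\mapsto(\gamma,L_v(t,\gamma,\dot\gamma))$ is a bijection from
solutions of (\ref{e:EL}) to Hamiltonian solutions. It preserves integer periods
and contractibility, and commutes with time shifts in the autonomous case. The
symmetry of $H$ gives (L4), and a reversible solution then has initial momentum
$L_v(0,\gamma(0),0)=0$. Now apply Corollary~\ref{cor:contr},
Theorem~\ref{th:rev}, and Theorem~\ref{th:aut} with $\alpha$ trivial.
\hfill$\Box$

\end{document}
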